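\documentclass[a4paper,11pt]{article}

\usepackage[top=3.2cm, bottom=3cm, left=3.45cm, right=3.45cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Modasc}{\hat{A}}
\newcommand{\Cay}{\mathrm{Cay}}
\newcommand{\RGF}{\mathrm{RGF}}
\newcommand{\asc}{\mathrm{asc}}
\newcommand{\identity}{\mathrm{id}}
\newcommand{\asctops}{\mathrm{top}}
\newcommand{\nub}{\mathrm{nub}}
\newcommand{\runends}{\mathrm{end}}
\newcommand{\act}{\mathrm{act}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem*{example*}{Example}

\title{A short proof of the transport of patterns\\ by Burge transpose}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Cerbai and Claesson showed that the Burge transpose matches Fishburn
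  permutations avoiding a pattern with modified ascent sequences avoiding
  an explicit set of patterns. We give a short, self-contained proof of
  this theorem and of its general form for Cayley permutations. The proof
  includes the bijection between modified ascent sequences and Fishburn
  permutations, which the original takes as known. Among the Cayley
  permutations that sort to a given permutation, the set of ascent tops
  is constant, while the set of leftmost copies is a coordinate. Equating
  the two sets gives exactly one solution if the permutation is Fishburn,
  and none otherwise.\smallskip

  \noindent \textit{Keywords:} Fishburn permutation, modified ascent
  sequence, Cayley permutation, Burge transpose, pattern avoidance.
\end{abstract}

\section{Introduction}
\thispagestyle{empty}

Fishburn permutations and modified ascent sequences both go back to a 2010
paper by Bousquet-M\'elou, Claesson, Dukes and Kitaev~\cite{BMCDK}. There,
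Fishburn permutations are grown in a generating tree and encoded by ascent
sequences. The ascent sequences are then modified, and a sorting procedure
is shown to recover the permutation from the modified sequence. Pattern
avoidance was later studied on both sides: on sequences by Duncan and
Steingr\'imsson~\cite{DS}, and on permutations by Gil and Weiner~\cite{GW}.

Cerbai and Claesson~\cite{CC} connected the two subjects. They viewed the
sorting procedure as a case of the Burge transpose, extended it to a map
$\gamma$ on all Cayley permutations, and attached to each permutation
$\sigma$ an explicit set of patterns $B(\sigma)$. Their main results are a
transport theorem for equivalence classes of Cayley
permutations~\cite[Theorem~4.9]{CC} and the following
specialization~\cite[Theorem~5.1]{CC}:
\textit{The map $\gamma$ is a bijection from the modified ascent sequences
that avoid every member of $B(\sigma)$ to the Fishburn permutations that
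avoid $\sigma$.}
Their proof passes through a containment order on biwords, then through a
quotient of the set of Cayley permutations, and finally through a change
of representatives. For bijectivity it relies on~\cite{BMCDK}. The later
extension to difference ascent sequences by Cerbai, Claesson and
Sagan~\cite{CCS} uses the transport theorem as an input.

We prove both theorems from the definitions. The proof needs no order on
biwords, no generating tree for Fishburn permutations and no plain ascent
sequences, and the quotient appears only in the statement that concerns it.
The main simplification is in the treatment of the bijection. We
parametrize each fibre of $\gamma$ by the positions of leftmost copies.
That $\gamma$ sends modified ascent sequences to Fishburn permutations,
that it is injective on them, and that it reaches every Fishburn
permutation then all follow from one equation between two sets. We have
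not found this argument in the literature.

The closest earlier work is by Cerbai~\cite[Section~3]{Ce}, who proved an
analogous theorem for standardization, where ties are broken the other
way, and for modified ascent sequences without equal adjacent letters. He
transports patterns by noting that standardization commutes with taking
subsequences, an idea he traces to Schensted~\cite{Sc}. The same idea
underlies~\cite[Lemma~4.6]{CC}, and our Lemma~\ref{lemma_restriction} is
an instance of it. Cerbai also builds preimages by grouping entries into
chains headed by ascent tops, which is akin to our cutting of a
permutation into factors. He proves two inclusions separately and obtains
injectivity from an enumeration by Parviainen~\cite{P}, whereas we need no
enumeration.

Section~\ref{sec_prelim} contains the definitions and our only induction,
which proves a known description of modified ascent sequences. In
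Section~\ref{sec_burge} we determine the fibres of $\gamma$. The two
theorems are proved in Sections~\ref{sec_transport}
and~\ref{sec_fishburn}. In Section~\ref{sec_other} we read off the other
two transport theorems of~\cite{CC}. Citations are for credit only: no
proof below depends on a quoted result.

\section{Preliminaries}\label{sec_prelim}

\subsection{Cayley permutations and pattern avoidance}

Let $[n]=\{1,\dots,n\}$. A \emph{Cayley permutation} of length $n$ is a
word $x=x(1)\cdots x(n)$ whose set of letters is $[k]$ for some $k$. We
write $\Cay$ for the set of these words and $S\subseteq\Cay$ for the set
of permutations. A subscript $n$ selects the words of length $n$.

The \emph{reduction} of a word is the Cayley permutation obtained by
replacing every copy of its $j$th smallest letter with $j$, for each $j$.
We say that $x$ \emph{contains} $y$, and write $x\ge y$, if $y$ is the
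reduction of a subsequence of $x$. If not, $x$ \emph{avoids} $y$. For
$Y\subseteq\Cay$ and a set of patterns $P$, let $Y(P)$ consist of the
members of $Y$ that avoid every member of $P$. Braces around a single
pattern are omitted.

\subsection{Modified ascent sequences}

Let $\asc(v)$ be the number of indices $i$ with $v(i)<v(i+1)$. We use the
definition of the set $\Modasc$ of \emph{modified ascent sequences} given
in~\cite{CC}. The set $\Modasc_0$ consists of the empty word and
$\Modasc_1=\{1\}$. For $n\ge 2$, the members of $\Modasc_n$ are the words
\begin{equation}\label{eq_recursion}
  va\quad(1\le a\le b)
  \qquad\text{and}\qquad
  \tilde{v}a\quad\bigl(b<a\le 2+\asc(v)\bigr),
\end{equation}
where $v\in\Modasc_{n-1}$ ends in $b$, and $\tilde{v}$ results from adding
one to all letters of $v$ that are at least $a$.

For $x\in\Cay_n$, record the positions of ascent tops and of leftmost
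copies:
\begin{align*}
  \asctops(x)&=\{i\in[n]: i=1\text{ or }x(i-1)<x(i)\},\\
  \nub(x)&=\{i\in[n]: x(j)\neq x(i)\text{ for all }j<i\}.
\end{align*}
The next lemma is due to Cerbai and Claesson~\cite[Section~7]{CC}. A
reader who takes it as the definition of $\Modasc$ can skip the proof.

\begin{lemma}\label{lemma_nub_top}
  We have $\Modasc=\{x\in\Cay:\nub(x)=\asctops(x)\}$.
\end{lemma}
\begin{proof}
  The two sets agree in lengths $0$ and $1$, so let $n\ge 2$. The words
  $x\in\Cay_n$ whose first $n-1$ letters reduce to a given
  $v\in\Cay_{n-1}$ are
  \begin{itemize}
  \item $x=va$ with $1\le a\le\max(v)$, for which $n\notin\nub(x)$; and
  \item $x=\tilde{v}a$ with $1\le a\le 1+\max(v)$, for which
    $n\in\nub(x)$.
  \end{itemize}
  In both cases $n\in\asctops(x)$ if and only if $a$ exceeds the last
  letter $b$ of $v$. On positions less than $n$, neither $\nub$ nor
  $\asctops$ distinguishes $x$ from $v$. Hence $\nub(x)=\asctops(x)$ if
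  and only if $\nub(v)=\asctops(v)$ and, in addition, $a\le b$ in the
  first case and $a>b$ in the second. When $\nub(v)=\asctops(v)$,
  comparing cardinalities gives $\max(v)=1+\asc(v)$. Thus the right-hand
  set also obeys the recursion~\eqref{eq_recursion}.
\end{proof}

\subsection{Fishburn permutations}

A permutation $\pi\in S_n$ is a \emph{Fishburn permutation} if there are
no indices $s<t$ with $\pi(t)+1=\pi(s)<\pi(s+1)$. Let $F$ be the set of
these permutations. Call the letter $\pi(s)$ an \emph{ascent bottom} if
$\pi(s)<\pi(s+1)$, and say that $i$ \emph{precedes} $j$ in $\pi$ if the
letter $i$ is somewhere to the left of the letter $j$. Put
\begin{align*}
  \runends(\pi)&=\{i\in[n]: i\text{ is an ascent bottom or the last letter of }\pi\},\\
  \act(\pi)&=\{i\in[n]: i=1\text{ or }i-1\text{ precedes }i\text{ in }\pi\}.
\end{align*}
The definition of $F$ says that every ascent bottom lies in $\act(\pi)$.
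The last letter of any permutation lies there too, so
\begin{equation}\label{eq_fishburn}
  \pi\in F\iff\runends(\pi)\subseteq\act(\pi).
\end{equation}
The letters of $\runends(\pi)$ are those that end a maximal descending
run. For $\pi\in F$, the letters of $\act(\pi)$ are those followed by an
active site in the sense of~\cite{BMCDK}; see also~\cite{CCS} for this way
of expressing the Fishburn condition.

\section{The Burge transpose}\label{sec_burge}

The \emph{Burge transpose} of a two-row array exchanges the rows and then
orders the columns by increasing top entry, and by decreasing bottom entry
in case of a tie. We need it only to state two definitions from~\cite{CC}.

First, for $x\in\Cay_n$, the permutation $\gamma(x)\in S_n$ is the bottom
row of the transpose of $\binom{\identity}{x}$, where
$\identity=12\cdots n$. It lists the positions of the $1$s of $x$ from
right to left, then the positions of the $2$s from right to left, and so
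on. Therefore, for $i<j$,
\begin{equation}\label{eq_order}
  i\text{ precedes }j\text{ in }\gamma(x)\iff x(i)<x(j).
\end{equation}

Second, for $\pi\in S_n$, let $I(\pi)$ be the set of weakly increasing
$u\in\Cay_n$ such that $u(t)=u(t+1)$ implies $\pi(t)>\pi(t+1)$. The
\emph{Fishburn basis} $B(\pi)$ consists of the bottom rows of the
transposes of $\binom{u}{\pi}$, for $u\in I(\pi)$. Since $\pi$ has no
repeated letters, that bottom row is $u\circ\pi^{-1}$. Thus
$$
B(\pi)=\{x\in\Cay_n: x\circ\pi\in I(\pi)\}.
$$

The next lemma uses the classical picture of an ordered set partition as a
permutation cut into decreasing factors, for which
see~\cite[Chapter~1]{St} and~\cite[Section~3]{CC}. Its first assertion is
also in~\cite[Lemma~4.10]{CC}. What matters for us is that the cuts are
recorded by $\nub$.

\begin{lemma}\label{lemma_fibre}
  Let $\pi\in S_n$. Then $B(\pi)=\{x\in\Cay_n:\gamma(x)=\pi\}$, and
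  $x\mapsto\nub(x)$ is a bijection from $B(\pi)$ to the family of sets $E$
  with $\runends(\pi)\subseteq E\subseteq[n]$.
\end{lemma}
\begin{proof}
  Both $\gamma(x)=\pi$ and $x\circ\pi\in I(\pi)$ say that $\pi$ can be cut
  into nonempty decreasing factors so that, for each $j$, the $j$th factor
  lists the positions of $j$ in $x$. Such an $x$ and its cutting determine
  each other. A cutting of $\pi$ is in turn specified by the set $E$ of
  last letters of its factors. This can be any subset of $[n]$ containing
  the last letter of $\pi$, and the factors are decreasing exactly when
  $E$ also contains every ascent bottom. Finally, the last letter of the
  $j$th factor is the smallest position of $j$ in $x$, so $E=\nub(x)$.
\end{proof}

\begin{example*}
  For $\pi=3142$ we have $\runends(\pi)=\{1,2\}$, which leaves four
  cuttings:
  $$
  \begin{array}{c|c|c|c}
    \text{Cutting} & x\in B(\pi) & \nub(x) & \asctops(x)\\
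    \hline
    31|42   & 1212 & \{1,2\}     & \{1,2,4\}\\
    3|1|42  & 2313 & \{1,2,3\}   & \{1,2,4\}\\
    31|4|2  & 1312 & \{1,2,4\}   & \{1,2,4\}\\
    3|1|4|2 & 2413 & \{1,2,3,4\} & \{1,2,4\}
  \end{array}
  $$
  The last column is constantly $\act(\pi)$, and it agrees with the third
  column in exactly one row. Proposition~\ref{prop_bijection} is this
  observation made in general.
\end{example*}

\section{The transport theorem}\label{sec_transport}

Let $K\subseteq[n]$. For $x\in\Cay_n$, let $x_K$ be the reduction of the
subsequence of $x$ whose \emph{positions} are in $K$. For $\pi\in S_n$,
let $\pi^K$ be the reduction of the subsequence of $\pi$ whose
\emph{letters} are in $K$.

\begin{lemma}\label{lemma_restriction}
  We have $\gamma(x_K)=\gamma(x)^K$. Consequently, $\gamma(x)$ contains a
  permutation $\sigma$ if and only if $x$ contains a member of
  $B(\sigma)$.
\end{lemma}
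\begin{proof}
  Write $K=\{k_1<\dots<k_m\}$ and let $1\le s<t\le m$.
  By~\eqref{eq_order}, in each of the permutations $\gamma(x_K)$ and
  $\gamma(x)^K$ the letter $s$ precedes $t$ exactly when $x(k_s)<x(k_t)$.
  So the two are equal. It follows that $\gamma(x)\ge\sigma$ if and only
  if $\gamma(x_K)=\sigma$ for some $K$, and by Lemma~\ref{lemma_fibre}
  this equation means $x_K\in B(\sigma)$.
\end{proof}

To state the theorem as in~\cite{CC}, let
$[y]=\{y'\in\Cay:\gamma(y')=\gamma(y)\}$ and let $[\Cay]$ be the set of
these classes. For a permutation $\sigma$ we have
$\gamma(\sigma^{-1})=\sigma$. Hence $\gamma$ induces a bijection
$[\Cay]\to S$, and Lemma~\ref{lemma_fibre} gives
\begin{equation}\label{eq_classes}
  [y]=B(\gamma(y))\qquad\text{and}\qquad[\sigma^{-1}]=B(\sigma).
\end{equation}
Write $[x]\ge[y]$ if some member of $[x]$ contains some member of $[y]$,
and let $[\Cay][y]$ be the set of classes $[x]$ for which this fails.

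\begin{theorem}[The transport theorem]\label{thm_transport}
  For all $x,y\in\Cay$,
  $$
  [x]\ge[y]\iff\gamma(x)\ge\gamma(y).
  $$
  Equivalently, $\gamma\bigl([\Cay][y]\bigr)=S\bigl(\gamma(y)\bigr)$.
\end{theorem}
\begin{proof}
  By Lemma~\ref{lemma_restriction} and~\eqref{eq_classes}, a word
  $x'\in[x]$ contains a member of $[y]$ if and only if
  $\gamma(x')=\gamma(x)$ contains $\gamma(y)$.
\end{proof}

\section{Transport of patterns from $F$ to $\Modasc$}\label{sec_fishburn}

It remains to see which fibres of $\gamma$ meet $\Modasc$. The answer is
the bijection of~\cite{BMCDK}.

\begin{prop}\label{prop_bijection}
  The map $\gamma$ restricts to a bijection from $\Modasc_n$ to $F_n$.
\end{prop}
\begin{proof}
  Fix any $\pi\in S_n$. Applying~\eqref{eq_order} to the pairs $i-1,i$
  shows that $\asctops(x)=\act(\pi)$ whenever $\gamma(x)=\pi$. By
  Lemma~\ref{lemma_nub_top}, such an $x$ belongs to $\Modasc$ if and only
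  if
  $$
  \nub(x)=\act(\pi).
  $$
  By Lemma~\ref{lemma_fibre}, this equation has exactly one solution with
  $\gamma(x)=\pi$ if $\runends(\pi)\subseteq\act(\pi)$, and none
  otherwise. By~\eqref{eq_fishburn}, that inclusion says $\pi\in F$.
\end{proof}

The proof also gives the inverse map: cut $\pi$ after every letter of
$\act(\pi)$, and put $x(i)=j$ if $i$ lies in the $j$th factor.

We can now prove Theorem~5.1 of~\cite{CC}, together with its Corollary~5.2
and Theorem~5.3. We abbreviate $\Modasc([y])$ to $\Modasc[y]$.

\begin{theorem}[Transport of patterns from $F$ to $\Modasc$]\label{thm_main}
  Let $\Omega$ be a set of permutations and let
  $B(\Omega)=\bigcup_{\sigma\in\Omega}B(\sigma)$. Then $\gamma$ is a
  length-preserving bijection from $\Modasc(B(\Omega))$ to $F(\Omega)$. In
  particular, for every $\sigma\in S$ and $y\in\Cay$,
  $$
  F(\sigma)=\gamma\bigl(\Modasc[\sigma^{-1}]\bigr),\qquad
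  \gamma\bigl(\Modasc[y]\bigr)=F\bigl(\gamma(y)\bigr),\qquad
  |F_n(\sigma)|=|\Modasc_n(B(\sigma))|.
  $$
\end{theorem}
\begin{proof}
  By Lemma~\ref{lemma_restriction}, $x$ avoids $B(\Omega)$ if and only if
  $\gamma(x)$ avoids $\Omega$. Restrict the bijection of
  Proposition~\ref{prop_bijection} accordingly. For the displayed
  identities, take $\Omega=\{\sigma\}$ or $\Omega=\{\gamma(y)\}$ and
  use~\eqref{eq_classes}.
\end{proof}

\begin{example*}
  Let $\pi=41532$. Then $\runends(\pi)=\{1,2\}$ is contained in
  $\act(\pi)=\{1,2,5\}$, so $\pi\in F$. The cutting $41|5|32$ gives the
  modified ascent sequence $x=13312$. The occurrences of $132$ in $\pi$
  use the sets of letters $\{1,2,3\}$, $\{1,2,5\}$ and $\{1,3,5\}$. In
  these positions $x$ reads $133$, $132$ and $132$, and these are all the
  occurrences in $x$ of members of $B(132)=\{122,132\}$. By
  Lemma~\ref{lemma_restriction}, occurrences always correspond one to one
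  in this way.
\end{example*}

\section{Picking other representatives}\label{sec_other}

The proof of Theorem~\ref{thm_main} applies to any set $Y\subseteq\Cay$
that $\gamma$ maps bijectively onto a set $Z\subseteq S$, and gives a
bijection $Y(B(\sigma))\to Z(\sigma)$. By Lemma~\ref{lemma_fibre},
specifying such a $Y$ amounts to choosing a set $E\supseteq\runends(\pi)$
for each $\pi\in Z$. Modified ascent sequences come from $E=\act(\pi)$.
Two other choices give the remaining transport theorems of~\cite{CC}.

\begin{example*}
  The choice $E=\runends(\pi)\cup\act(\pi)$ is available for every
  $\pi\in S$. Its cuts are the sites called $\eta$-active in~\cite{CC}, so
  the resulting words form the set called $X$ there. Hence
  $\gamma:X(B(\sigma))\to S(\sigma)$ is a bijection, which
  is~\cite[Theorem~7.2]{CC}.
\end{example*}

\begin{example*}
  Let $\RGF$ be the set of \emph{restricted growth functions}, the Cayley
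  permutations in which the leftmost copies of $1,2,\dots$ appear in this
  order. A word $x\in B(\pi)$ lies in $\RGF$ exactly when the last letters
  of the factors in its cutting increase. In that case every cut between
  two factors is at an ascent, which forces $E=\runends(\pi)$. For this
  $E$, the last letters increase if and only if no ascent bottom of $\pi$
  precedes a smaller letter, that is, if and only if $\pi$ avoids the
  vincular pattern $23\text{-}1$. Thus $\gamma$ maps $\RGF$ bijectively
  onto the set $Z$ of permutations avoiding $23\text{-}1$, a
  correspondence that goes back to Claesson~\cite{Cl}. Hence
  $\gamma:\RGF(B(\sigma))\to Z(\sigma)$ is a bijection, which
  is~\cite[Theorem~6.4]{CC}.
\end{example*}

\section{Future directions}

Our argument works because modified ascent sequences are Cayley
permutations, so that sorting respects their patterns. It does not address
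the open problems of~\cite[Section~8]{CC}, which ask for a transport
theorem for plain ascent sequences and for a description of
$\gamma(\Modasc(y))$ when $y$ is a single pattern. For the latter,
Lemma~\ref{lemma_fibre} indicates what has to be tracked: among the
occurrences of $\gamma(y)$ in a Fishburn permutation $\pi$, those that come
from $y$ are distinguished by which of their letters share a factor when
$\pi$ is cut after $\act(\pi)$.

\end{document}
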